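# Three missing states: the exact hardness threshold for preimage problems in strongly connected automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlinkov, Ferens and Szykuła proved that it is PSPACE-complete to decide whether a set of states of a strongly connected automaton has a larger preimage. They left open the case where the set misses a bounded number of states. We show that the problem is PSPACE-complete with three missing states, even over two letters, and NL-complete with two. More generally, for all fixed $j<k$ with $k\ge2$, we determine the complexity of deciding whether a $k$-element set has a preimage of size at most $j$. With three missing states, shortest extending words can have length $\Omega(2^n/\sqrt n)$. We also prove that total extension is PSPACE-complete for binary Eulerian automata.

## 1. Introduction

An *automaton* consists of a set $Q$ of $n$ states and a finite alphabet $\Sigma$ whose letters act as total maps on $Q$. For a word $w$ we write $qw$ and $Sw$ for images, and $Sw^{-1}=\{q:qw\in S\}$. The *rank* of the automaton is $\min_w|Qw|$. The automaton is *Eulerian* if it is strongly connected and every state has exactly $|\Sigma|$ incoming transitions. A *DFA* is an automaton with an initial state and a set of final states.

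A word $w$ *extends* $S$ if $|Sw^{-1}|>|S|$, and *totally extends* $S$ if $Sw^{-1}=Q$. For the complement $T=Q\setminus S$, these conditions say respectively that $w$ *shrinks* $T$, meaning $|Tw^{-1}|<|T|$, and that $w$ *avoids* $T$, meaning $Tw^{-1}=\emptyset$. Put
$$\mu(T)=\min_{w\in\Sigma^*}|Tw^{-1}|.$$

### Previous results

The main hardness theorem of Berlinkov, Ferens and Szykuła [1, Theorems 3 and 4] says that extensibility and total extensibility are PSPACE-complete for strongly connected binary automata. In that reduction $|S|$, $|T|$ and the rank are all unbounded. For $|T|\le k$ with $k$ fixed, they give the following results.

- For $k\ge2$, extensibility is PSPACE-complete if strong connectivity is not required [1, Theorem 10].
- Total extensibility is decidable in time $O(|\Sigma|n^{\max(k,2)}+n^3)$ [1, Theorem 12].
- Deciding whether one state of a strongly connected binary automaton can be avoided by a word of at most a given length is NP-complete [1, Theorem 13].

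Extensibility for strongly connected automata with $|T|\le k$, $k\ge2$, was left open, both with and without a length bound [1, Problems 9 and 12]. These are the only open entries in the two complexity tables of [1]. To my knowledge they have not been settled since.

Ferens, Szykuła and Vorel [2] later constructed strongly connected automata in which avoiding $k$ states requires length $\Theta(n^k)$. Deciding whether a given pair of states can be merged is NL-complete for strongly connected binary automata [3], and needs essentially quadratic time under the Strong Exponential Time Hypothesis (SETH) [4]. For binary Eulerian automata, Vorel [5] proved that the existence of a reset word of at most a given length is NP-complete.

### New results

For fixed $0\le j<k$, let $\mathrm{Pre}(k,j)$ be the following problem: given a **strongly connected** automaton and a set $T$ of $k$ states, is $\mu(T)\le j$? The case $j=k-1$ is extensibility of $Q\setminus T$, and the case $j=0$ is total extensibility.

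**Theorem A.** Fix $0\le j<k$.

1. If $j\ge2$, then $\mathrm{Pre}(k,j)$ is PSPACE-complete. In fact, for each $k\ge3$ it is PSPACE-hard to distinguish $\mu(T)=2$ from $\mu(T)=k$. This holds for binary automata of rank at most 6, and for three-letter automata of rank 2.
2. If $j\le1$, then $\mathrm{Pre}(k,j)$ is in NL and is decidable in time $O(|\Sigma|n^{\max(k,2)})$. Every positive instance has a witness of length $O(n^{\max(k,3)})$. For $j=0$, strong connectivity is not needed.
3. If $j\le1$ and $k\ge2$, then $\mathrm{Pre}(k,j)$ is NL-hard for binary automata. An $O(n^{k-\varepsilon})$ algorithm for the binary case, with $\varepsilon>0$, would refute SETH.

Rank 2 is the least possible in part 1, since in a strongly connected automaton of rank 1 every proper subset is avoidable. Parts 2 and 3 improve the time for avoiding two states from cubic to quadratic, and show that the exponent $k$ is optimal under SETH for every $k\ge2$.

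**Corollary B.** For strongly connected automata and sets $S$ with $|Q\setminus S|\le k$, the complexities are as follows. All hardness results hold over two letters.

| Question | $k=2$ | fixed $k\ge3$ |
|---|---|---|
| Is $S$ extensible? | NL-complete; time $O(\lvert\Sigma\rvert n^2)$ | PSPACE-complete |
| Is $S$ extensible by a word of length at most $\ell$, with $\ell$ in binary? | NP-complete | PSPACE-complete |

The lengths of shortest extending words change at the same threshold. With two missing states they are $O(n^3)$ by Theorem A. With three they can come close to the trivial upper bound $2^n$.

**Theorem C.** For all large $n$ there are strongly connected $n$-state automata with an extensible set of size $n-3$ whose shortest extending word has length at least

1. $\binom{n-9}{\lfloor (n-9)/2\rfloor}=\Omega(2^n/\sqrt n)$, over an unrestricted alphabet;
2. $2^{n-o(n)}$, over nine letters;
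3. $2^{n/9-o(n)}$, over two letters, when $9$ divides $n$.

Total extensibility is easy when the complement is bounded, so we strengthen that half of [1, Theorem 3] in another direction.

**Theorem D.** Total extensibility is PSPACE-complete for binary Eulerian automata.

## 2. Preliminaries

All the problems above are in PSPACE. One guesses the word from right to left, stores the current preimage and, if needed, a length counter, and applies Savitch's theorem. The preimages under the suffixes of a shortest witness are distinct, so its length is less than $2^n$.

We reduce from *DFA intersection*: do given DFAs over a common alphabet accept a common word? This problem is PSPACE-complete [6]. For a single binary DFA it is the standard NL-complete nonemptiness problem. For fixed $k\ge2$ and $\varepsilon>0$, solving it in time $O(N^{k-\varepsilon})$ for $k$ DFAs with $N$ states in total, over every fixed alphabet, would refute SETH [7].

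We use the alphabet reduction of [1, Theorem 4] in the following form.

**Lemma 1.** Let a strongly connected automaton have $n$ states, $d$ letters and rank $r$, and let $T\subseteq Q$. One can construct in logarithmic space a strongly connected binary automaton with $dn$ states and rank at most $dr$, and a set $T'$ with $|T'|=|T|$ and $\mu(T')=\mu(T)$. A word shrinking $T'$ is at least as long as a shortest word shrinking $T$.

*Proof.* Let the letters be $\gamma_i$, $i\in\mathbb Z_d$. On $Q\times\mathbb Z_d$ put
$$(q,i)\alpha=(q\gamma_i,i),\qquad (q,i)\beta=(q,i+1),\qquad T'=T\times\{0\}.$$
The preimages of $U\times\{i\}$ under $\alpha$ and $\beta$ are $U\gamma_i^{-1}\times\{i\}$ and $U\times\{i-1\}$. Thus the preimages of $T'$ are exactly the sets $Tw^{-1}\times\{i\}$, and each letter of $w$ costs one $\alpha$.

Every word permutes the layers $Q\times\{i\}$, and any original word can be simulated on any chosen layer. This gives strong connectivity. It also lets us compress the $d$ layers, one after another, to at most $r$ states each. ∎

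Several constructions partition the states into *blocks*. We say that the letters *permute the blocks* if each letter maps every block into a block, and different blocks into different blocks. In that case the preimage of a block under any word is a block, and every image $Qw$ meets every block.

## 3. Hardness with three missing states

We prove Theorem A(1). Fix $k\ge3$, put $h=k-2$, and take an instance of DFA intersection over $\Sigma$.

We first build a binary automaton with a sink. We then take two copies and add a letter that makes the result strongly connected, but whose use forces a large preimage. Vorel [8] used a related doubling for subset synchronization.

### Step 1: an automaton with a sink

Let $P$ be the disjoint union of the state sets of $h$ copies of each given DFA, and let $F\subseteq P$ be the set of final states. List the following maps of $P$ as $\gamma_1,\dots,\gamma_d$: the letters of $\Sigma$, the identity, and last the *restart* $\gamma_d$, which sends each state to the initial state of its own copy.

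Define an automaton over $\{a,b\}$ on
$$B=(P\times\{0,\dots,d\})\ \cup\ \{x_t,e_t,y_t:1\le t\le h\}\ \cup\ \{\bot\}$$
by this table.

| state | $a$ | $b$ |
|---|---|---|
| $(p,i)$, $i\ge1$ | $(p,\min(i+1,d))$ | $(p\gamma_i,0)$ |
| $(p,0)$ | $(p,1)$ | $(p,0)$ if $p\in F$; otherwise $\bot$ |
| $x_t$ | $x_t$ | $e_t$ |
| $e_t$ | $e_t$ | $y_t$ |
| $y_t$ | $x_t$ | $y_t$ |
| $\bot$ | $\bot$ | $\bot$ |

Every state has an incoming transition. For $(p,0)$ this is because the identity is among the $\gamma_i$.

**Lemma 2.**

1. If $w$ has no factor $bb$, then $e_t\in Bw$ for every $t$.
2. If the intersection is empty and $w$ has a factor $bb$, then $|\bot w^{-1}|\ge h+1$.
3. If the intersection is nonempty, some $w$ satisfies $\bot w^{-1}=\{\bot\}$ and $e_tw^{-1}=\emptyset$ for every $t$.

*Proof.* (1) We have $\{x_t,e_t\}a=\{e_t,y_t\}a=\{x_t,e_t\}$ and $\{x_t,e_t\}b=\{e_t,y_t\}$. So a word without $bb$ maps $\{x_t,e_t\}$ onto one of these two sets, and both contain $e_t$.

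(2) Follow the states $(s,0)$, where $s$ ranges over the initial states. Until $b$ is first read while their second coordinate is $0$, their images have the form $(sv,i)$ with a common $v\in\Sigma^*$ and a common $i$. Such a $b$ is read at the latest at the second letter of the factor $bb$. Some DFA rejects the word $v$ current at that moment. The $h$ followed states belonging to its copies then go to $\bot$ and stay there. Together with $\bot$ they give $h+1$ preimages.

(3) Suppose all DFAs accept $\gamma_{i_1}\cdots\gamma_{i_l}\in\Sigma^*$. Take
$$w=(a^db)(a^{i_1}b)\cdots(a^{i_l}b)\,b.$$
The first factor sends every $(p,i)$ to $(s,0)$, where $s$ is the initial state of its copy. The next $l$ factors lead into $F\times\{0\}$, which the last $b$ fixes. Hence only $\bot$ is sent to $\bot$. Since $w$ ends with $bb$, it sends $x_t,e_t,y_t$ to $y_t$, so $e_t$ has no preimage. ∎

### Step 2: strong connectivity

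Let $\pi$ be a permutation of $B$ with a single cycle. On $Q=B\times\{0,1\}$ define
$$(q,i)a=(qa,1-i),\qquad (q,i)b=(qb,1-i),$$
$$(q,0)c=(\bot,0),\qquad (q,1)c=(q\pi,1).$$
Take the $k$-element set
$$T=\{(\bot,0),(\bot,1)\}\cup\{(e_t,0):1\le t\le h\}.$$
The letters permute the two blocks $B_i=B\times\{i\}$.

The letter $c$ makes all states of $B_1$ mutually reachable. Every state of $B_0$ has a transition into $B_1$. It also has a transition from $B_1$, because every state of $B$ has an incoming transition. So the automaton is strongly connected. Every image meets both blocks and $|Q\,cac|=2$, so the rank is 2.

*Words containing $c$.* Write $w=ucv$ with $v\in\{a,b\}^*$. Then $B_0cv$ is $\{(\bot,0)\}$ or $\{(\bot,1)\}$, and so lies in $T$. Thus $Tw^{-1}$ contains the block $B_0u^{-1}$, and
$$|Tw^{-1}|\ge|B|\ge3h+1>k. \tag{1}$$

*Words over $\{a,b\}$.* With the preimages on the right taken in $B$,
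$$|Tw^{-1}|=2\,|\bot w^{-1}|+\sum_{t=1}^h|e_tw^{-1}|\ \ge\ 2. \tag{2}$$

If the intersection is nonempty, then (1), (2) and Lemma 2(3) give $\mu(T)=2$.

Suppose the intersection is empty. If $w\in\{a,b\}^*$ has no factor $bb$, then (2) is at least $2+h=k$ by Lemma 2(1). If it has one, then (2) is at least $2(h+1)\ge k$ by Lemma 2(2). Together with (1) and the empty word, this gives $\mu(T)=k$.

The construction takes polynomial time. Lemma 1 converts it into a binary instance of rank at most 6. This proves Theorem A(1). ∎

## 4. Preimages of size at most one

We prove Theorem A(2). The algorithm of [1, Theorem 12] first computes a word of minimum rank, at cubic cost. We replace that computation by a reachability condition on tuples.

Call two states *mergeable* if they are **distinct** and some word sends them to the same state. A *minimal image* is a set $Qu$ whose size equals the rank of the automaton. Words act on tuples coordinatewise. A tuple $\mathbf x$ is *recurrent* if for every word $w$ there is a word $v$ with $\mathbf xwv=\mathbf x$. Equivalently, $\mathbf x$ lies in a strongly connected component of the tuple automaton that has no outgoing transition.

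The next lemma collects standard facts about minimal images. Lemmas 3 and 4 do not assume strong connectivity.

**Lemma 3.** Let $I=Qu$ be a minimal image.

1. Every $Iw$ is a minimal image, and no two states of $I$ are mergeable.
2. Every state outside $I$ is mergeable with a state of $I$.
3. A tuple is recurrent if and only if some minimal image contains all its entries.

*Proof.* (1) The set $Iw=Quw$ cannot be smaller than $I$.

(2) We have $Iu\subseteq I$, so $Iu=I$ by (1). Hence for $q\notin I$ there is $p\in I$ with $pu=qu$.

(3) If $\mathbf x$ is recurrent, then $\mathbf x=\mathbf xuv$ for some $v$, so its entries lie in the minimal image $Iv$. Conversely, let its entries lie in a minimal image $I'=Qu'$. For any $w$, the word $wu'$ maps $I'$ injectively into itself. Some positive power of $wu'$ therefore fixes $\mathbf x$. ∎

**Lemma 4.** A set $T=\{t_1,\dots,t_k\}$ is avoidable if and only if there is a recurrent tuple $(x_1,\dots,x_k)$ such that $x_i$ is mergeable with $t_i$ for every $i$. In that case some word of length at most $n^3+n^k$ avoids $T$.

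*Proof.* Starting from $Q$, repeatedly merge two states of the current image by a word of length at most $n^2$, for as long as possible. This yields a word $u$ with $|u|\le n^3$. Every word is injective on $Qu$, including a word of minimum rank. So $Qu$ is a minimal image.

Suppose $w$ avoids $T$. Then $Quw$ is a minimal image disjoint from $T$, and Lemma 3(2) and (3) supply the tuple.

Conversely, let $\mathbf x$ be such a tuple. By recurrence there is $v$ with $\mathbf xuv=\mathbf x$. We can choose $|v|<n^k$, since there are $n^k$ tuples. The minimal image $Quv$ contains every $x_i$, so by Lemma 3(1) it contains no $t_i$. ∎

In a strongly connected automaton every single state is recurrent. So Lemma 4 recovers [1, Theorem 11]:

$(*)$ *In a strongly connected automaton, a state is unavoidable if and only if it is mergeable with no state.*

**Lemma 5.** In a strongly connected automaton, $\mu(T)\le1$ if and only if at least one of the following holds:

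- (a) $T$ is avoidable;
- (b) some state of $Q$ is unavoidable, and $T\setminus\{t\}$ is avoidable for some $t\in T$.

*Proof.* Suppose $\mu(T)=1$, and let $Tw^{-1}=\{x\}$. Then $w$ avoids $T\setminus\{xw\}$. If a word $u$ avoided $x$, then $uw$ would avoid $T$. So $x$ is unavoidable and (b) holds.

Condition (a) means $\mu(T)=0$. Suppose (b) holds and (a) does not. Let $x$ be unavoidable and let $u$ avoid $T\setminus\{t\}$. Since $u$ does not avoid $T$, some state $y$ has $yu=t$. By strong connectivity there is $v$ with $xv=y$ and $|v|<n$. The word $vu$ still avoids $T\setminus\{t\}$, so $T(vu)^{-1}=t(vu)^{-1}$. This set contains $x$, and by $(*)$ it contains nothing else. ∎

*Proof of Theorem A(2).* One backward search from the diagonal of $Q^2$ finds all mergeable pairs in time $O(|\Sigma|n^2)$. Computing the strongly connected components of $Q^k$ finds all recurrent $k$-tuples in time $O(|\Sigma|n^k)$. The condition of Lemma 4 is then tested in constant time per tuple. Lemma 5 needs $k+1$ such avoidability tests and the criterion $(*)$. The length bound follows from Lemma 4 and the word $vu$ in the proof of Lemma 5.

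Reachability between tuples of fixed length is in NL. By the Immerman–Szelepcsényi theorem, so is non-reachability. A tuple $\mathbf x$ is recurrent exactly when every tuple either is unreachable from $\mathbf x$ or reaches $\mathbf x$. Tuples of fixed length can be enumerated in logarithmic space. Hence all the conditions in Lemmas 4 and 5 can be verified in NL. ∎

## 5. Matching lower bounds

*Proof of Theorem A(3).* Let $k\ge2$. For $1\le i\le k$, let $D_i$ be a DFA over a fixed alphabet $\Sigma$, with states $Q_i$, initial state $s_i$ and final states $F_i$. After linear-time preprocessing we may assume that every $F_i$ is nonempty, that $|Q_1|\ge2$, and that for $i\ge2$ all states of $D_i$ are reachable from $s_i$.

Add states $t_i,g_i$ for $1\le i\le k$, all fixed by $\Sigma$. Put $T=\{t_1,\dots,t_k\}$ and $s_0=t_1$. The blocks are
$$K_0=\{t_1,g_1\},\qquad K_1=Q_1,\qquad K_i=Q_i\cup\{t_i,g_i\}\quad(2\le i\le k).$$
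Add three letters, the first of which is the cyclic restart used in [1, Theorem 3].

- The letter $\rho$ maps $K_i$ to $s_{i+1}$, with indices modulo $k+1$.
- The letter $\varphi$ maps $K_0$ to $s_1$. For $i\ge1$, it maps $F_i$ to $g_i$ and $K_i\setminus F_i$ to $t_i$.
- The letter $c$ acts on $K_1$ as a single cycle, maps $K_2$ to $t_2$, and fixes everything else.

The letters permute the blocks. From any state, powers of $\rho$ reach every $s_i$, including $s_0=t_1$. From there, $\Sigma$ and $c$ reach all states of each $Q_i$. Then $\varphi$ reaches each $g_i$, and $\varphi^2$ reaches each $t_i$ with $i\ge2$. So the automaton is strongly connected.

If all $D_i$ accept $v$, then $Q\rho v\varphi=\{s_1,g_1,\dots,g_k\}$, so $\mu(T)=0$.

Suppose the intersection is empty. Let $w$ be any word and let $v$ be its longest suffix without $\rho$. Then $Qw\supseteq\{s_0,\dots,s_k\}v$. There are three cases.

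- If $v$ contains $c$, or contains $\varphi$ at least twice, then $s_2v=t_2$.
- If $v\in\Sigma^*$, then $s_0v=t_1$.
- Otherwise $v=v'\varphi v''$ with $v',v''\in\Sigma^*$. Some $D_i$ rejects $v'$, and then $s_iv=t_i$.

So $T$ is unavoidable. Every block has at least two states and is collapsed by $\rho$, so by $(*)$ every single state is avoidable. Lemma 5 now gives $\mu(T)\ge2$.

Thus the reduction is correct for both $j=0$ and $j=1$. It runs in linear time, including the application of Lemma 1, which proves the SETH statement.

For NL-hardness, let $D_1$ be an arbitrary binary DFA with at least two states and a final state. Let the other $D_i$ be one-state DFAs accepting every word. No preprocessing is then needed, and the reduction uses logarithmic space. ∎

*Proof of Corollary B.* The first row is Theorem A applied to $T=Q\setminus S$ with $j=|T|-1$. For $k\ge3$, hardness in the second row follows by taking $\ell=2^n$.

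For $k=2$, a shortest extending word has length $O(n^3)$, so the length-bounded problem is in NP. It is NP-hard because it contains the one-state problem of [1, Theorem 13], quoted in the introduction. ∎

## 6. Long extending words

Consider an automaton with state set $P$, and nonempty sets $I,F\subseteq P$. Let $\lambda(I,F)$ be the length of a shortest word $v$ with $Iv\subseteq F$. The next lemma transfers lower bounds on $\lambda$ to our problem at a cost of only eight states.

**Lemma 6.** Suppose $\lambda(I,F)$ is finite. By adding eight states and four letters, one obtains a strongly connected automaton with a shrinkable three-element set $T$ such that every word shrinking $T$ is longer than $\lambda(I,F)$.

*Proof.* The blocks are
$$L=P\cup\{e,y\},\qquad X=\{x_1,x_2,x_3\},\qquad Z=\{z_1,z_2,z_3\},$$
and $T=\{e,y,x_1\}$. Fix a state $f\in P$, a surjection $\eta:P\to I$, and a permutation $\pi$ of $L$ with a single cycle. The transitions are as follows, with indices modulo 3.

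| letter | $p\in P$ | $e$ | $y$ | $x_i$ | $z_i$ |
|---|---|---|---|---|---|
| $\gamma\in\Sigma$ | $p\gamma$ | $e$ | $y$ | $x_1$ | $z_i$ |
| $\omega$ | $p\eta$ | $e$ | $y$ | $z_i$ | $x_1$ |
| $\varphi$ | $f$ if $p\in F$; otherwise $y$ | $f$ | $y$ | $z_i$ | $x_i$ |
| $c$ | $p\pi$ | $e\pi$ | $y\pi$ | $x_1$ | $z_1$ |
| $c'$ | $x_1$ | $x_1$ | $x_1$ | $y$ | $z_{i+1}$ |

The letters permute the blocks. The letter $c$ cycles through $L$, the letter $c'$ cycles through $Z$, and $\varphi$ exchanges $x_i$ with $z_i$. Also, $c'$ leads from $L$ to $X$ and back. So the automaton is strongly connected.

If $v\in\Sigma^*$ and $Iv\subseteq F$, then $\omega v\varphi$ maps $P\cup\{e\}$ to $f$, maps $Z$ to $z_1$, and fixes $y$ and each $x_i$. Hence $T(\omega v\varphi)^{-1}=\{y,x_1\}$, and $T$ is shrinkable.

Now let $w$ be any word shrinking $T$. Every block has at least three states, so $Tw^{-1}$ contains no block.

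Call the letters of $\Sigma\cup\{\omega,\varphi\}$ *ordinary*. They fix $y$ and permute $\{x_1,z_1\}$. So the preimage of $T$ under a word of ordinary letters contains $y$ and one of $x_1,z_1$. The preimage of such a set under $c$ or $c'$ contains a block, and so does every further preimage. Therefore all letters of $w$ are ordinary, and $Tw^{-1}$ consists exactly of $y$ and one of $x_1,z_1$.

In particular $ew\ne e$, so $w$ contains $\varphi$. Write $w=u\varphi u'$ with $u\in(\Sigma\cup\{\omega\})^*$. No state of $P$ is sent to $y$ by $w$, so $Pu\subseteq F$.

Each of the words $\gamma\omega$, for $\gamma\in\Sigma$, and $\omega\omega$ maps one of $X,Z$ to $x_1$ and the other to $z_1$. If $w$ had such a factor, then $x_1w^{-1}$ would be a block. So $\omega$ can occur only as the first letter of $w$.

Thus $u=v$ or $u=\omega v$ with $v\in\Sigma^*$. In both cases $Iv\subseteq Pu\subseteq F$. Hence $|w|>|v|\ge\lambda(I,F)$. ∎

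*Proof of Theorem C(1).* We use Sokolovskii's construction, as described in [9]. List the $\lfloor N/2\rfloor$-element subsets of an $N$-element set as $C_1,\dots,C_M$, and add a sink. For $i<M$, let the $i$-th letter map $C_i$ bijectively onto $C_{i+1}$ and send all other states to the sink. Every other letter sends some state of $C_i$ to the sink. So $\lambda(C_1,C_M)=M-1$. Apply Lemma 6 with $N=n-9$. ∎

For a fixed alphabet we use small copies of this construction as the digits of a counter. Compare Ryzhikov's constant-alphabet bounds for the diameter of transformation semigroups [10].

**Lemma 7.** For all large $N$ there is an $N$-state automaton over five letters, with sets $I,F$, such that $2^{N-o(N)}\le\lambda(I,F)<\infty$.

*Proof.* Put $t=\lfloor\frac12\log_2N\rfloor$ and $M=\binom t{\lfloor t/2\rfloor}$. List the $\lfloor t/2\rfloor$-element subsets of $\{1,\dots,t\}$ as $C_0,\dots,C_{M-1}$. Take a sink $\bot$ and *cells* $\mathbb Z_m\times\{0,\dots,t\}$, where $m$ is chosen below. The letters act as follows, fixing all cells not mentioned.

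- $\tau$ maps $(i,p)$ to $(i-1,p)$.
- $g_1$ and $g_2$ act on $\{0\}\times\{1,\dots,t\}$ as the permutations $(1\;2)$ and $(1\;2\cdots t)$.
- $\kappa$ maps $(0,1)$ to $\bot$.
- $\zeta$ maps $(i,0)$ to $\bot$ for every $i\ne0$.

Every permutation of $\{1,\dots,t\}$ is a product of $t^{O(1)}$ letters $g_1,g_2$. Hence for each $j\in\mathbb Z_M$ there is a word $u_j\in\{g_1,g_2,\kappa\}^*$ of length $t^{O(1)}$ that maps $\{0\}\times C_j$ onto $\{0\}\times C_{j+1}$ and sends the rest of $\{0\}\times\{1,\dots,t\}$ to $\bot$. To build it, move each unwanted element in turn to position 1 and apply $\kappa$, then permute the survivors. The words $u_j$ are distinct and nonempty.

A *round* is a word
$$(u_{M-1}\tau)^i\,u_j\,\tau^l\,\zeta\qquad(i\ge0,\quad 0\le j\le M-2,\quad l\ge1).$$
The concatenations of rounds are accepted by a DFA consisting of the prefix tree of the $u_j$ and a constant number of further states. It has $Mt^{O(1)}=o(N)$ states. Add this DFA as a disjoint component. Choose $m$ as large as possible with at most $N$ states in total, and pad with fixed states. Then $mt=N-o(N)$.

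Let $I$ consist of the initial state of the DFA, the *marker* $(0,0)$, and $\mathbb Z_m\times C_0$. Let $F$ consist of the final states of the DFA, the cell $(0,0)$, and $\mathbb Z_m\times C_{M-1}$. A word mapping $I$ into $F$ must be a concatenation of rounds, and must send no state of $I$ to $\bot$.

Suppose that before a round the occupied cells are the marker $(0,0)$ and the sets $\{r\}\times C_{d_r}$ for $0\le r<m$. Suppose also that the value $V=\sum_r d_rM^r$ is less than $M^m-1$. When $\{0\}\times C_d$ is occupied, $u_j$ sends no occupied cell to $\bot$ exactly when $d=j$. So the round loses no occupied cell exactly when

- $i$ is the least index with $d_i\ne M-1$;
- $j=d_i$;
- $i+l\equiv0\pmod m$, which is forced by $\zeta$ and the marker.

Such a round exists. It returns the marker to $(0,0)$ and replaces $V$ by $V+1$.

We start at $V=0$ and must reach $V=M^m-1$. Therefore $M^m-1\le\lambda(I,F)<\infty$. Finally, $M\ge2^t/(t+1)$ gives $m\log_2M=N-o(N)$. ∎

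Lemmas 6 and 7 give Theorem C(2). Applying Lemma 1 with $d=9$ gives Theorem C(3). ∎

## 7. Total extension in binary Eulerian automata

We prove Theorem D in two steps.

### Step 1: an unrestricted alphabet

Take DFAs $D_1,\dots,D_m$ over an alphabet $\Sigma$ of size $\sigma\ge1$, with final sets $F_i$. By adding fresh initial states and padding, assume that each has state set $\{0,\dots,N-1\}$ with $N\ge2$, and that its initial state $0$ has no incoming transition. Let $D_0$ have the same states, with every letter acting as the identity and $F_0=\{0\}$.

Let $\deg_i(q)$ be the number of transitions of $D_i$ entering $q$, and put $M=N\sigma+1$. Form an array with columns $0,\dots,m$. Column $i$ lists each state $q$ exactly $M-\deg_i(q)\ge1$ times, in nondecreasing order. Every column has length $N(M-\sigma)$.

Column $0$ begins with exactly $M-\sigma\ge1$ zeros, and every other column begins with $M$ zeros. Consequently:

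$(**)$ *There is an all-zero row, and every row $\mathbf r=(r_0,\dots,r_m)$ with $r_0=0$ is all zero.*

Let $Q=\mathbb Z_{m+1}\times\{0,\dots,N-1\}$ and $S=\bigcup_i\{i\}\times F_i$. There are two kinds of letters.

- Each letter of $\Sigma$ has $N$ copies, which act on the block with first coordinate $i$ as in $D_i$.
- Each row $\mathbf r$, counted with multiplicity, gives a letter $\rho_{\mathbf r}$ with $(i,q)\rho_{\mathbf r}=(i+1,r_{i+1})$.

There are $N\sigma+N(M-\sigma)=NM$ letters, and they permute the blocks. The state $(i,q)$ has
$$N\deg_i(q)+N(M-\deg_i(q))=NM$$
incoming transitions. Every state occurs in every column, so the row letters make the automaton strongly connected. It is therefore Eulerian.

If $D_1,\dots,D_m$ all accept $v$, then $Q\rho_{\mathbf 0}v\subseteq S$.

Conversely, suppose $Qw\subseteq S$. The copies of letters of $\Sigma$ fix $(0,1)\notin S$, so $w$ contains a row letter. Let $\rho_{\mathbf r}$ be the last one, and let $v\in\Sigma^*$ be the word spelled after it. Then $Qw=\{(i,r_iv):0\le i\le m\}$, where $r_iv$ is computed in $D_i$. Block $0$ forces $r_0=0$. By $(**)$ the row is all zero, so every $D_i$ accepts $v$.

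### Step 2: two letters

Lemma 1 does not preserve the Eulerian property, so we use another encoding. Add identity letters until the alphabet can be identified with $X=\{0,1\}^d$ for the least possible $d\ge1$. This preserves both the Eulerian property and the answer.

Every state has $|X|$ incoming transitions. Hence there is a bijection $\theta:Q\times X\to Q\times X$ such that the first coordinate of $\theta(q,x)$ is $qx$.

The new state set is $Q\times X\times\mathbb Z_d$, which has polynomial size. Number the bits $0,\dots,d-1$ and call the last coordinate the *phase*. A letter $\beta\in\{0,1\}$ acts on $(q,x,j)$ as follows:

1. overwrite bit $j$ of $x$ with $\beta$;
2. if $j=d-1$, apply $\theta$ to the first two coordinates;
3. increase $j$ by one modulo $d$.

Overwriting bit $j$ is a two-to-one map from $X\times\{0,1\}$ onto $X$, and the other operations are bijections. So every state has exactly two incoming transitions.

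Reading the $d$ bits of $y\in X$ sends $(q,x,0)$ to $(\theta(q,y),0)$. Since the original automaton is strongly connected and $\theta$ is onto, all states of phase $0$ are mutually reachable. Every state reaches phase $0$, and $(q,x,j)$ is reached from $(q,x,0)$ by reading the first $j$ bits of $x$. So the new automaton is Eulerian.

Put $T=Q\setminus S$ and $T'=T\times X\times\{0\}$. A binary word of length divisible by $d$ preserves phases and spells a word $w\in X^*$. The preimage of $T'$ under it is $Tw^{-1}\times X\times\{0\}$. Prepending letters to an avoiding word keeps it avoiding, so it suffices to consider such lengths. Thus $T'$ is avoidable if and only if $T$ is. This proves Theorem D. ∎

## 8. Concluding remarks

Theorem D has no analogue for ordinary extension unless P = PSPACE. In an Eulerian automaton the average of $|Sw^{-1}|$ over all words of a fixed length is $|S|$, as used by Kari [11]. So $S$ is extensible exactly when some preimage has a different size, and that is decidable in polynomial time [1, Theorem 15].

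Berlinkov, Ferens and Szykuła also asked for faster algorithms for avoiding a single state and for finding a preimage of a different size. We do not improve those two running times.
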